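\documentclass[11pt,reqno]{scrartcl}
\usepackage[a4paper,left=2.3cm,right=2.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Boo}{Boost}
\DeclareMathOperator{\Sh}{Shear}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Ricci-flat metrics on two-step nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every compact two-step nilmanifold, equivalently every principal torus bundle over a torus, carries a geodesically complete Ricci-flat pseudo-Riemannian metric. We give a standard model in which the commutator ideal is isotropic and its pairing with the base varies periodically. The Ricci equation for this model reduces to a condition on the signature of one quadratic form, and we show that this condition can always be met. The metrics are invariant under the central torus, but need not be left-invariant.
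\end{abstract}

\section{Introduction}

This paper is about Ricci-flat metrics on nilmanifolds. A nilmanifold is a quotient $M=\Gamma\backslash N$ of a simply connected nilpotent Lie group $N$ by a lattice $\Gamma$. We call it two-step if the commutator ideal of the Lie algebra $\n$ of $N$ is central. The two-step nilmanifolds are exactly the total spaces of principal torus bundles over tori \cite{PS}. A nilmanifold with a Riemannian Ricci-flat metric is a torus (see \cite{FW}). In indefinite signature, however, nilmanifolds are a main source of compact Ricci-flat manifolds, and one would like to know whether all of them admit such a metric.

The problem has been studied through left-invariant metrics. Conti, del Barco and Rossi \cite{CBR} asked whether every nilpotent Lie algebra has a Ricci-flat metric. They proved this in dimension at most six and for the two-step algebras attached to graphs (see also \cite{Mi} for quivers). Conti \cite{Co24} settled dimension seven, and algebras with a nice basis up to dimension nine. The introduction of \cite{Co24} surveys further cases, due to Yan and Deng and to Xiang and Yan, among them algebras with large center. Lorentzian two-step examples were determined in \cite{Bo}. For Einstein metrics of nonzero scalar curvature there are obstructions (\cite{CR}, \cite{Co26}). All these existence results restrict the dimension or the form of the bracket, and we know of none that covers all two-step nilmanifolds.

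Our aim is to solve the existence problem on the compact manifolds in step two, without such restrictions. We prove that \emph{every two-step nilmanifold carries a complete Ricci-flat metric}. We do not require the metric to be left-invariant. Thus we do not answer the question of \cite{CBR} for Lie algebras, even in step two, and we make no claim about higher step.

\medskip
The construction runs as follows. Put $Z=[\n,\n]$ and $V=\n/Z$, and let $p=\dim Z$ and $q=\dim V$. The case $q\le p$ is easy. For $q>p$ we make $Z$ isotropic. Then $R=Z^\perp/Z$ is a nondegenerate space of dimension $q-p$, and the metric pairs $Z$ with $V/R$. This is the splitting that underlies double extensions \cite{MR} and the standard models of quadratic extensions of metric \cite{KO} and symplectic \cite{Fi} Lie algebras. For a left-invariant metric of this kind the Ricci tensor is, up to the pairing, a quadratic form $Q$ on $Z^*$ which depends only on $R$ and its metric.

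We do not try to make $Q$ vanish. Instead we let the pairing vary, along null coordinates of the base torus, by linear maps that preserve $Q$. Locally such metrics are related to Riemann extensions \cite{PW} and to plane waves; periodic metrics of plane wave type on other torus bundles occur in \cite{DR}. Each periodic one-parameter variation, which we call a wave, cancels one diagonal entry of $Q$. The difficulty is that $Q$ may have almost $p$ nonzero entries, while independent waves need room to act. We overcome it by letting the waves act on directions that earlier waves have already made Ricci-flat. A kernel of $Q$ of dimension four is enough to start this process, and we produce such a kernel by a fixed point argument.

\medskip
Section \ref{sec:model} introduces the standard model, computes its Ricci tensor and shows that it can be made Ricci-flat whenever $R$ is admissible. In Section \ref{sec:exist} we construct an admissible $R$ for every two-step nilmanifold. This takes four cases (Sections \ref{case1}--\ref{case4}). The main result is Theorem \ref{thm:main}.

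\section{Metrics with isotropic commutator ideal}\label{sec:model}

Let $M=\Gamma\backslash N$ be a two-step nilmanifold, and let $Z,V,p,q$ be as above. We fix a splitting $\n=V\oplus Z$ of vector spaces and regard the bracket as a surjective map $\Lambda^2V\to Z$. Elements of $\n$ are identified with left-invariant vector fields, which descend to $M$.

The lattice defines rational structures on $V$ and $Z$ for which the bracket is rational, and the homomorphism $\pi:N\to N/[N,N]=V$ maps $\Gamma$ onto a lattice spanning the rational points of $V$ \cite{Ma}. The word \emph{rational} always refers to these structures. Until Section \ref{sec:final} we assume that
\[r:=q-p\ge1.\]

\subsection{Reduction data}

Here we define the algebraic data from which our metrics are built. For $z\in Z$ we write $z^2$ for the quadratic form $\xi\mapsto\xi(z)^2$ on $Z^*$, and we identify quadratic forms with symmetric bilinear forms.

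\begin{definition}
A \emph{reduction datum} is an $r$-dimensional subspace $R\subset V$ with a nondegenerate symmetric bilinear form $\rho$. Let $y_0,\dots,y_{r-1}$ be an orthogonal basis of $R$. We call the numbers $\lambda_\mu=\rho(y_\mu,y_\mu)^{-1}$ its \emph{weights}. The \emph{Gram form} of the datum is
\[Q=\sum_{\mu<\nu}\lambda_\mu\lambda_\nu\,[y_\mu,y_\nu]^2 .\]
\end{definition}

So $Q(\xi)$ is the square norm of the $2$-form $\xi([\cdot,\cdot])$ on $R$. Let $(n_+,n_-,n_0)$ be the numbers of positive, negative and zero entries in a diagonalization of $Q$.

\begin{definition}\label{def:adm}
A reduction datum is \emph{admissible} if the annihilator $\Ann R\subset V^*$ contains $n_++n_-$ linearly independent rational covectors and one of the following holds:
\begin{itemize}
\item[(a)] $Q=0$;
\item[(b)] $n_-=0$ and $n_+<n_0$;
\item[(c)] $n_0\ge4$, and $n_-\ge4$ or $n_+\le\binom{n_-}{2}$.
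\end{itemize}
\end{definition}

\subsection{The standard model}

In this section we attach a metric to a reduction datum and a varying pairing, and we compute its Ricci tensor.

Choose a basis $\alpha^1,\dots,\alpha^p$ of $\Ann R$ and vectors $X_1,\dots,X_p\in V$ with $\alpha^a(X_b)=\delta^a_b$. Put $x^a=\alpha^a\circ\pi:N\to\R$. Choose also a basis $z^1,\dots,z^p$ of $Z$, with dual basis $\xi_1,\dots,\xi_p$. We write $Q$ also for the matrix $(Q(\xi_i,\xi_j))$. In matrix entries the upper index is the row.

\begin{definition}
Let $\varphi=\varphi(x^1,\dots,x^p)$ be a smooth $\Gamma$-invariant function with values in $\mathrm{SL}(p,\R)$. The vector fields
\[X_a,\qquad y_\mu,\qquad T^a=\sum_i(\varphi^{-1})^a_i\,z^i\]
form a frame on $M$. The \emph{standard model} $g_\varphi$ is the metric with
\[g_\varphi(X_a,T^b)=\delta_a^b,\qquad g_\varphi(y_\mu,y_\nu)=\rho(y_\mu,y_\nu),\]
all other products of frame fields being zero. We put $A_a=\varphi^{-1}\partial_a\varphi$, where $\partial_a=\partial/\partial x^a$.
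\end{definition}

\begin{theorem}\label{thm:ricci}
The metric $g_\varphi$ is geodesically complete and invariant under $\exp Z$. The only possibly nonzero components of its Ricci tensor in the above frame are given by
\begin{equation}\label{eq:ricci}
2\Ric(X_a,X_b)=(\varphi^{\mathsf T}Q\varphi)_{ab}-\tr(A_aA_b)-\sum_{c,d}(A_d)^c_a(A_c)^d_b+\sum_c\partial_c\big((A_a)^c_b+(A_b)^c_a\big).
\end{equation}
\end{theorem}

\begin{proof}
Write $g=g_\varphi$. Let $\mathcal T$ be the distribution spanned by the $T^a$, so that $\mathcal T^\perp$ is spanned by the $T^a$ and the $y_\mu$. On functions of $x^1,\dots,x^p$ the field $X_a$ acts as $\partial_a$, and the other frame fields act as zero. Hence all brackets of frame fields lie in $\mathcal T$ and have coefficients depending only on the $x^a$. In particular
\[[X_a,T^b]=-\sum_c(A_a)^b_c\,T^c,\qquad [y_\mu,T^b]=[T^a,T^b]=0,\qquad [y_\mu,y_\nu]=\sum_ac_{\mu\nu a}T^a,\]
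where $c_{\mu\nu a}=\sum_i\varphi^i_a\,\xi_i([y_\mu,y_\nu])$. For frame fields the Koszul formula reads
\[2g(\nabla_{F_1}F_2,F_3)=g([F_1,F_2],F_3)-g([F_2,F_3],F_1)+g([F_3,F_1],F_2).\]
A term on the right can be nonzero only if its last entry is one of the $X_a$.

It follows that for every frame field $F$ the endomorphism $\nabla F:u\mapsto\nabla_uF$ preserves the flag $\mathcal T\subset\mathcal T^\perp\subset TM$. If $F$ is $y_\mu$ or $T^a$, it induces zero on all three graded pieces. For $F=X_a$ the induced maps are given by
\begin{align*}
2g(\nabla_{X_b}X_a,T^c)&=(A_a)^c_b+(A_b)^c_a,\\
2g(\nabla_{y_\mu}X_a,y_\nu)&=-c_{\mu\nu a},\\
2g(\nabla_{T^b}X_a,X_c)&=(A_a)^b_c-(A_c)^b_a .
\end{align*}
Taking traces gives $\Div X_a=\tr A_a=0$, so all frame fields are divergence free. Moreover, $\tr(\nabla F_1\circ\nabla F_2)$ vanishes unless both fields are among the $X_a$, and
\[2\tr(\nabla X_a\circ\nabla X_b)=\tr(A_aA_b)+\sum_{c,d}(A_d)^c_a(A_c)^d_b-(\varphi^{\mathsf T}Q\varphi)_{ab}.\]
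Here the first two terms come from the two outer pieces together, and the last one from the middle piece. Since the frame is divergence free,
\[\Div(\nabla_{F_1}F_2)=\sum_c\partial_c\,g(\nabla_{F_1}F_2,T^c).\]
This too vanishes unless both fields are among the $X_a$. The assertion on the Ricci tensor now follows from the identity
\[\Ric(F_1,F_2)=\Div(\nabla_{F_1}F_2)-\tr(\nabla F_1\circ\nabla F_2),\]
which holds whenever $\Div F_2=0$.

The fields $z^i$ commute with the frame, so they are Killing fields. Let $\gamma$ be a geodesic. Write $\dot\gamma=\sum f^AF_A$ in the frame, and let $f^a$ be the coefficient of $X_a$. The numbers $g(\dot\gamma,z^i)=\sum_a\varphi^i_af^a$ are constant and $M$ is compact, so the $f^a$ are bounded. For a frame field $F$ we have
\[\frac{d}{ds}\,g(\dot\gamma,F)=\sum_{A,B}f^Af^B\,g([F_A,F],F_B).\]
Each nonzero term contains a factor $f^a$. Thus $|\dot f|\le C|f|$ for a constant $C$, and $\dot\gamma$ stays in a compact subset of $TM$ on bounded intervals. Hence $g$ is complete.
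\end{proof}

\subsection{Elementary waves}

We now describe the factors from which $\varphi$ will be assembled. Let $E_{ij}$ denote the matrix units, and put $J_{ij}=E_{ji}-E_{ij}$.

\begin{definition}
For distinct indices $h,i,j$, the \emph{elementary waves} are the following curves $\psi:\R\to\mathrm{SL}(p,\R)$:
\begin{itemize}
\item $\Rot(i,j)$ is $\psi(s)=\exp(sJ_{ij})$;
\item $\Boo(h;i,j)$ is $\psi(s)=\exp\big(s(K+\tfrac54J_{ij})\big)\exp\big(-\tfrac54sJ_{ij}\big)$ with $K=E_{hi}+E_{ih}$;
\item $\Sh(i,j)$ is given by the same formula with $K=E_{ii}-E_{jj}$.
\end{itemize}
A wave \emph{involves} the indices listed in its name. Its \emph{generator} is $H=\psi^{-1}\psi'$.
\end{definition}

\begin{lemma}\label{lem:waves}
Let $Q$ be a diagonal matrix.
\begin{itemize}
\item[(i)] Every elementary wave is $8\pi$-periodic.
\item[(ii)] The generator of $\Rot(i,j)$ is skew-symmetric with $\tr H^2=-2$. The other generators are symmetric with $\tr H^2=2$.
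\item[(iii)] The generator of $\Rot(h,i)$ or $\Boo(h;i,j)$ has zero diagonal, and its nonzero entries lie in row $h$ and column $h$.
\item[(iv)] We have $\psi^{\mathsf T}Q\psi=Q$ for $\Rot(i,j)$ if $Q_{ii}=Q_{jj}$, for $\Boo(h;i,j)$ if $Q_{ii}=Q_{jj}=-Q_{hh}$, and for $\Sh(i,j)$ if $Q_{ii}=Q_{jj}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Everything is clear for rotations. In the other two cases $L=K+\frac54J_{ij}$ satisfies $L^3=-\frac9{16}L$. So $\exp(sL)$ has period $8\pi/3$, while the second factor has period $8\pi/5$. This gives (i). The generator is $\exp(\frac54sJ_{ij})\,K\exp(-\frac54sJ_{ij})$, which gives (ii) and (iii). Under the hypotheses of (iv), both $K$ and $J_{ij}$ are skew with respect to $Q$.
\end{proof}

\subsection{Ricci-flat standard models}

The task of this section is to arrange the waves so that the first two terms in (\ref{eq:ricci}) cancel and the last two vanish.

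\begin{theorem}\label{thm:waves}
For every admissible reduction datum there is a Ricci-flat standard model.
\end{theorem}

\begin{proof}
If $Q=0$, take $\varphi$ constant. Otherwise choose the basis of $Z$ such that $Q$ is diagonal with entries $0$, $-2$ and $2$. Call the corresponding indices
\[o_1,\dots,o_{n_0},\qquad m_1,\dots,m_{n_-},\qquad l_1,\dots,l_{n_+}.\]
We call the $o_j$ \emph{null} and the other indices \emph{active}. By admissibility we can choose the basis of $\Ann R$ such that $\alpha^a(\pi(\Gamma))\subset8\pi\Z$ for every active $a$. Then $8\pi$-periodic functions of these $x^a$ are $\Gamma$-invariant.

We order the indices by putting the null ones first, and we assign a wave $\psi_a$ to each active index $a$. In case (b) the order of the active indices is $l_1,l_2,\dots$, and
\[\psi_{l_1}=\Sh(o_1,o_2),\qquad \psi_{l_j}=\Boo(o_{j+1};o_1,o_2)\quad(j\ge2).\]
In case (c) the order is $m_1,l_1,m_2,m_3,\dots,m_{n_-},l_2,\dots,l_{n_+}$, where indices that do not exist are omitted, and the waves are as follows.
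\[
\begin{array}{l|l}
a&\psi_a\\\hline
m_1&\Rot(o_1,o_2)\\
l_1&\Sh(o_1,o_2)\\
m_2&\Rot(o_3,o_1)\\
m_3&\Rot(o_4,o_1)\\
m_j,\ j\ge4&\Rot(m_{j-1},m_1)\text{ for even }j,\quad\Rot(m_{j-1},m_2)\text{ for odd }j\\
l_j,\ j\ge2&\Boo(l_{j-1};m_1,m_2)\text{ for even }j,\quad\Boo(l_{j-1};m_3,m_4)\text{ for odd }j
\end{array}
\]
By (c), the table refers to an index that does not exist only if $n_+=n_-=3$. In that case we put $\psi_{l_3}=\Boo(m_3;l_1,l_2)$ instead.

For every wave other than $\Rot(o_1,o_2)$ and $\Sh(o_1,o_2)$, we call the first index in its name its \emph{pivot}. One reads off the following properties.
\begin{itemize}
\item[(W1)] The wave $\psi_a$ involves only indices preceding $a$. These are either all null or all active, and the waves of the first kind come first.
\item[(W2)] The pivot of a wave is not involved in any earlier wave.
\item[(W3)] Suppose that the pivot $h$ of $\psi_a$ is active. Then either $\psi_h$ involves only null indices, or $h$ immediately precedes $a$ and $\psi_h$ involves none of the indices involved in $\psi_a$.
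\end{itemize}

Let $\varphi$ be the product of the matrices $\psi_a(x^a)$, with later factors standing further to the left. By Lemma \ref{lem:waves}, $\varphi$ is $\Gamma$-invariant and $\varphi^{\mathsf T}Q\varphi=Q$. Let $P_a$ be the product of the factors earlier than $\psi_a$, and let $H_a$ be the generator of $\psi_a$. Then $A_c=0$ for null $c$, and for active $a$ we have
\[A_a=P_a^{-1}H_aP_a,\qquad \partial_cP_a=P_aA_c\quad\text{if $c$ precedes $a$}.\]
By (W1), $A_a$ has nonzero entries only in rows and columns preceding $a$. Consequently
\begin{equation}\label{eq:one}
\sum_{c,d}(A_d)^c_a(A_c)^d_b=0,
\end{equation}
because a nonzero term would require $c$ to precede $d$ and $d$ to precede $c$.

Let $e_i$ be the standard column vectors and $e^i$ the standard row vectors. If $\psi_a$ has pivot $h$, then $P_ae_h=e_h$ and $e^hP_a=e^h$ by (W2). So Lemma \ref{lem:waves}(iii) gives
\begin{equation}\label{eq:shape}
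A_a=u\,e^h+e_h\,\beta,\qquad u=P_a^{-1}H_ae_h,\qquad\beta=e^hH_aP_a,
\end{equation}
and the $h$-th entries of $u$ and $\beta$ vanish.

Next we show that
\begin{equation}\label{eq:two}
\tr(A_aA_b)=Q_{ab}.
\end{equation}
For $a=b$ this is Lemma \ref{lem:waves}(ii). Let $a,b$ be active, with $b$ preceding $a$. If $\psi_a$ has pivot $h$, then row $h$ and column $h$ of $A_b$ vanish by (W2), and (\ref{eq:shape}) shows that the trace is zero. The only remaining pair is $(a,b)=(l_1,m_1)$. There $A_a$ is symmetric and $A_b$ is skew-symmetric, so the trace is again zero.

It remains to show that
\begin{equation}\label{eq:three}
\partial_c(e^cA_a)=0\qquad\text{for all $a$ and $c$}.
\end{equation}
We may assume that $a$ and $c$ are active and that $c$ precedes $a$. If $\psi_a$ involves null indices, then $e^cA_a=0$ by (W1). Otherwise $\psi_a$ has an active pivot $h$, and we use (\ref{eq:shape}).

For $c\ne h$ we have $e^cA_a=(e^cu)\,e^h$ and $\partial_c(e^cu)=-e^cA_cu$. This vanishes because row $c$ of $A_c$ is zero.

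For $c=h$ we have $e^hA_a=\beta$ and $\partial_h\beta=\beta A_h$. If $\psi_h$ involves only null indices, then $\beta A_h=0$, because $P_a$ is block diagonal with respect to null and active indices and so $\beta$ has no null entries. In the other case of (W3) we have $P_a=\psi_hP_h$, and therefore $\beta A_h=e^hH_a\psi_h'P_h$. Here $H_a\psi_h'=0$, since the two waves involve disjoint sets of indices. This proves (\ref{eq:three}).

Inserting (\ref{eq:one}), (\ref{eq:two}) and (\ref{eq:three}) into (\ref{eq:ricci}) gives $\Ric=0$.
\end{proof}

\section{Existence of admissible data}\label{sec:exist}

We now construct an admissible reduction datum in which $\rho$ has at most two negative weights. If $r=1$, then $Q=0$ for every datum. So we assume $r\ge2$.

\subsection{Regular elements}

The first step is to pass to a subspace of $V$ in which a single element produces all commutators. We use the well-known description of the tangent space to the matrices of bounded rank:
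\begin{equation}\label{eq:tangent}
\text{if $L_s$ is a smooth family of linear maps of rank at most that of $L_0$, then }L_0'(\ker L_0)\subset\im L_0 .
\end{equation}
Arguments of the following kind are used in the study of the geometric rank of tensors (see \cite{CM}).

\begin{lemma}\label{lem:regular}
There are a rational subspace $U\subset V$ and a nonzero rational $y_0\in U$ with
\[[y_0,U]=[U,U]\qquad\text{and}\qquad\dim U-\dim[U,U]\ge r.\]
\end{lemma}

\begin{proof}
Choose a rational subspace $U$ for which $\dim U-\dim[U,U]$ is maximal. Comparison with $V$ gives the inequality. For $y\in U$ let $\mathcal N_y$ be the annihilator of $[y,U]$ in $[U,U]^*$, and let $d$ be the least dimension of these spaces. They form a vector bundle over the Zariski open set $O\subset U$ on which the dimension is $d$. By Cramer's rule, rational points are dense in the total space. It suffices to show that $d=0$.

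Suppose that $d>0$. For $\xi\in[U,U]^*$ let $\omega_\xi$ be the $2$-form $\xi([\cdot,\cdot])$ on $U$. Among all pairs with $y\in O$ and $\xi\in\mathcal N_y$, choose a rational one for which the rank $k$ of $\omega_\xi$ is maximal. Then $U'=\ker\omega_\xi$ is rational and has codimension $k$ in $U$. Let $\mathcal L$ be the space of all $\eta\in[U,U]^*$ such that
\begin{equation}\label{eq:eta}
\omega_\eta(y,\cdot)=-\omega_\xi(v,\cdot)
\end{equation}
for some $v\in U$.

Given $v$, there is a smooth curve $\xi_s\in\mathcal N_{y+sv}$ with $\xi_0=\xi$. Its derivative at $0$ solves (\ref{eq:eta}). Any other solution differs from it by an element of $\mathcal N_y$, and so is the derivative of such a curve as well. The first observation shows that $\dim\mathcal L=k+d$. The second one, together with (\ref{eq:tangent}), shows that $\omega_\eta$ vanishes on $U'\times U'$ for all $\eta\in\mathcal L$. Hence $\dim[U',U']\le\dim[U,U]-k-d$, which contradicts the choice of $U$.
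\end{proof}

Fix $U$ and $y_0$ as in the lemma, and put $Z'=[U,U]$ and $p'=\dim Z'$. The centralizer of $y_0$ in $U$ has dimension at least $r$. So it contains a rational subspace $W$ of dimension $r-1$ with $y_0\notin W$. Choose a nonzero rational $y_*\in W$ for which $[y_*,W]$ has maximal dimension, and put
\[E=[W,W],\qquad\delta=p-\dim E,\qquad w=\dim[y_*,W]\le r-2 .\]
Choose a rational basis $y_1,\dots,y_{r-1}$ of $W$ with $y_{r-1}=y_*$ and $[y_*,y_i]=0$ for $i>w$. Applying (\ref{eq:tangent}) to the maps $\ad(y_*+sv)|_W$ gives $[W,y_i]\subset[y_*,W]$ for $i>w$. Therefore
\begin{equation}\label{eq:breadth}
\dim E\le w+\binom w2 ,
\end{equation}
a two-step Lie algebra version of the breadth bound of \cite{VL}.

We will use two systems of weights on $W$. The \emph{definite} one has $\lambda_1=\dots=\lambda_{r-1}=1$. The \emph{Lorentzian} one has $\lambda_1=\dots=\lambda_{r-2}=1$ and $\lambda_{r-1}=-t$ with $t>0$. For either system we put
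\[G=\sum_{1\le i<j}\lambda_i\lambda_j\,[y_i,y_j]^2 .\]
We regard $G$ as a form on $Z'^*$. Its pullback to $Z^*$ has the same numbers of positive and negative squares.

\begin{lemma}\label{lem:index}
Let $B\subset Z'$ be a subspace with $B+E=Z'$, and let $\Ann B$ be its annihilator in $Z'^*$. For the definite weights, $G$ is positive definite on $\Ann B$. If also $B\cap[y_*,W]=0$, then for the Lorentzian weights with $t$ large, $G$ is nondegenerate on $\Ann B$ with exactly $w$ negative squares.
\end{lemma}

\begin{proof}
The first claim holds because no nonzero element of $\Ann B$ annihilates $E$. For the second, write $G=G_+-tG_-$ with $G_-=\sum_{i\le w}[y_i,y_*]^2$. On $\Ann B$ the form $G_++G_-$ is positive definite, and $G_-$ is positive semidefinite of rank $w$. So $G$ is positive definite on the kernel of $G_-|_{\Ann B}$. For large $t$ it is negative definite on a fixed complement of this kernel.
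\end{proof}

\subsection{Perturbing the centralizer}

In this section we create a kernel of the Gram form by moving $W$ slightly out of the centralizer of $y_0$.

Let $B\subset Z'$ be a rational subspace, and put $\ell=p'-\dim B$. Let $k\le r-1$, and fix weights with $\lambda_1=\dots=\lambda_k=1$. By Lemma \ref{lem:regular} there is a rational linear map $\sigma:B\to U$ with $[y_0,\sigma(v)]=v$ for all $v\in B$. For $b=(b_1,\dots,b_k)\in B^k$ put
\[y_i(b)=\begin{cases}y_i+\sigma(b_i),&1\le i\le k,\\ y_i,&i>k,\end{cases}
\qquad G(b)=\sum_{1\le i<j}\lambda_i\lambda_j\,[y_i(b),y_j(b)]^2 .\]

\begin{lemma}\label{lem:fixed}
Suppose that $G(0)$ is nondegenerate on $\Ann B$, with $j$ negative squares. Suppose also that there are continuous $B$-valued functions $s_1,\dots,s_k$, defined near $0\in B^k$, such that $G(b)-\sum_is_i(b)^2$ has rank $\ell$. Then there is a reduction datum with
\[(n_+,n_-,n_0)=(\ell-j,\;j,\;p-\ell)\]
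for which $\Ann R$ contains $\ell$ linearly independent rational covectors. Its weights are $\lambda_1,\dots,\lambda_{r-1}$ and one negative number.
\end{lemma}

\begin{proof}
Choose a closed ball about $0$ on which $s=(s_1,\dots,s_k)$ is defined, the vectors $y_0,y_1(b),\dots,y_{r-1}(b)$ are linearly independent, and $G(b)|_{\Ann B}$ has constant signature. For small $\tau>0$ the map $\tau s$ sends this ball into itself. By Brouwer's theorem it has a fixed point $b=\tau s(b)$.

Let $R$ be spanned by $y_0$ and the $y_i(b)$. Declare these vectors orthogonal, with weights $\lambda_0=-\tau^{-2}$ and $\lambda_1,\dots,\lambda_{r-1}$. Since $[y_0,y_i(b)]$ equals $b_i$ for $i\le k$ and vanishes for $i>k$, we get
\[Q=G(b)-\tau^{-2}\sum_ib_i^2=G(b)-\sum_is_i(b)^2 .\]
This form has rank $\ell$ and agrees with $G(b)$ on the $\ell$-dimensional space $\Ann B$. This gives its signature. Finally, $R$ lies in the rational subspace $\R y_0+W+\sigma(B)$, whose codimension in $V$ is at least $p-\dim B\ge\ell$.
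\end{proof}

\begin{remark}\label{rem:schur}
Suppose that $G(0)$ is nondegenerate on $\Ann B$ and that $k=\dim B$. For small $b$, the space $Z'^*$ is the direct sum of $\Ann B$ and its $G(b)$-orthogonal complement. Accordingly $G(b)=G^0(b)+S(b)$, where $G^0(b)$ has rank $\ell$ and the Schur complement $S(b)$ is a form on $Z'^*/\Ann B=B^*$ that depends continuously on $b$. If $S(b)$ is positive semidefinite for all small $b$, then the hypothesis of Lemma \ref{lem:fixed} holds. Indeed, fix a basis of $B$ and let the $s_i(b)$ be the columns of the nonnegative square root of $S(b)$.
\end{remark}

\subsection{Case $\delta\ge4$}\label{case1}

No perturbation is needed here. Take the rational subspace $R=\R y_0\oplus W$, with $\lambda_0=1$ and the Lorentzian weights on $W$. Then $Q=G$. Applying Lemma \ref{lem:index} to a complement $B$ of $E$ in $Z'$, we get for large $t$
\[(n_+,n_-,n_0)=(\dim E-w,\;w,\;\delta).\]
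By (\ref{eq:breadth}) we have $n_+\le\binom{n_-}2$. So the datum is admissible of type (c).

\subsection{Case $\delta\le3$, $w\ge4$ and $p\ge w+4$}\label{case2}

Put $k=4-(p-p')$. Since $p-p'\le\delta\le3$, we have
\[1\le k\le w\le r-2\qquad\text{and}\qquad p'-\dim E<k\le p'-w .\]
Hence a general rational $k$-dimensional subspace $B\subset Z'$ satisfies $B+E=Z'$ and $B\cap[y_*,W]=0$. Take the Lorentzian weights, with $t$ as in Lemma \ref{lem:index}. For small $b$ the form $G(b)$ has $w$ negative squares on $\Ann B$.

The vectors $y_i$ with $i>w$, including $y_*$, are not perturbed. Thus $G(b)$ is a positive semidefinite form minus $t\sum_{i\le w}[y_i(b),y_*]^2$, and it has at most $w$ negative squares altogether. It follows that $S(b)$ is positive semidefinite. We have $\ell=p-4$, so Remark \ref{rem:schur} and Lemma \ref{lem:fixed} give a datum with $n_-=w\ge4$ and $n_0=4$. It is admissible of type (c).

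\subsection{Case $\delta\le3$, $r\ge6$, and $w\le3$ or $p\le w+3$}\label{case3}

If $w\le3$, then (\ref{eq:breadth}) gives $p=\dim E+\delta\le9$. If $p\le w+3$, then $p\le r+1$. In both cases $p\le2r-3$.

Put $k=\min(p',r-1)$. Since $p'-\dim E\le\min(p',3)\le k$, there is a rational $k$-dimensional subspace $B\subset Z'$ with $B+E=Z'$. Take the definite weights. Then $G(b)$ and $S(b)$ are positive semidefinite. Lemma \ref{lem:index}, Remark \ref{rem:schur} and Lemma \ref{lem:fixed} give a datum with $n_-=0$ and $n_+=\ell=p'-k$.

If $\ell=0$, it is admissible of type (a). Otherwise $k=r-1$, so that $n_+\le r-2$ and $n_0=p-\ell\ge r-1$. Then it is admissible of type (b).

\subsection{Case $\delta\le3$ and $r\le5$}\label{case4}

Take the definite weights. If $p'\le r-1$, choose $B=Z'$ and $k=p'$. As in Section \ref{case3} we obtain a datum with $Q=0$.

Now let $p'\ge r$. Put $k=r-1$, and put $\ell=0$ for $r\le4$ and $\ell=2$ for $r=5$. For $r=5$ we have $p\ge5$ and $\dim E\ge p-3\ge2$. So in both cases there is a rational subspace $B\subset Z'$ of codimension $\ell$ with $B+E=Z'$. Consider the linear map
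\[\theta_b:\Lambda^2\R^{r-1}\to Z',\qquad e_i\wedge e_j\mapsto[y_i(b),y_j(b)].\]
For every basis $\{\kappa\}$ of $\Lambda^2\R^{r-1}$ that is orthonormal for the standard inner product, we have $G(b)=\sum_\kappa\theta_b(\kappa)^2$. For small $b$ the induced map to $Z'/B$ is surjective. Its kernel therefore has dimension $\binom{r-1}2-\ell\le r-1$, and it has an orthonormal basis $\kappa_i(b)$ that depends continuously on $b$.

Put $s_i(b)=\theta_b(\kappa_i(b))\in B$, and complete this list by zeros to length $k$. Then $G(b)-\sum_is_i(b)^2$ is a sum of $\ell$ squares, and it is positive definite on $\Ann B$. So it has rank $\ell$, and Lemma \ref{lem:fixed} applies. For $r\le4$ we get $Q=0$. For $r=5$ we get $(n_+,n_-,n_0)=(2,0,p-2)$ with $p-2\ge3$, which is of type (b).

\subsection{Ricci-flat two-step nilmanifolds}\label{sec:final}

Sections \ref{case1}--\ref{case4} cover all possibilities, and we can now collect the results. By the index of a metric we mean its number of negative squares.

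\begin{theorem}\label{thm:main}
Every two-step nilmanifold $M=\Gamma\backslash N$ carries a smooth, geodesically complete, Ricci-flat pseudo-Riemannian metric. The metric can be chosen invariant under the action of $[N,N]$ and of index at most $\dim[N,N]+2$.
\end{theorem}

\begin{proof}
Let $q>p$. We have found an admissible reduction datum in which at most the weights $\lambda_0$ and $\lambda_{r-1}$ are negative. By Theorem \ref{thm:waves} it has a Ricci-flat standard model, and the index of this metric is at most $p+2$. Completeness and invariance follow from Theorem \ref{thm:ricci}.

Let $q\le p$. This is the known case of a large center, and we recall the argument. Choose a metric on $\n$ of index $q$ which pairs $V$ with a $q$-dimensional isotropic subspace of $Z$ and is positive definite on a complement of that subspace in $Z$. Then $Z^\perp\subset Z$, so $\Ann Z\subset\n^*$ is isotropic. On a nilpotent Lie algebra one has
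\[2\Ric(u,v)=\langle du^\flat,dv^\flat\rangle-\langle\ad u,\ad v\rangle\]
by \cite[Proposition 2.1]{CR}. Both terms vanish, since $du^\flat\in\Lambda^2\Ann Z$ and $\ad u\in\Ann Z\otimes Z$. Finally, every left-invariant metric on a two-step nilpotent Lie group is complete \cite{Gu}.
\end{proof}

In view of \cite{PS}, the theorem can be stated without reference to Lie groups.

\begin{corollary}
The total space of every principal torus bundle over a torus carries a complete Ricci-flat pseudo-Riemannian metric.
\end{corollary}

\begin{remark}
The metric is left-invariant when the datum has $Q=0$. This can be arranged if $q>2p$ or $q\le p+4$, by taking $B=Z'$ in the arguments of Sections \ref{case3} and \ref{case4}. In the remaining range $p+5\le q\le2p$, our proof does not decide whether a left-invariant Ricci-flat metric always exists.
\end{remark}

\end{document}
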